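\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\eps{\epsilon}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\cR{\mathcal R}
\def\cB{\mathcal B}
\def\cE{\mathcal E}

\begin{document}

\title[Szeg\H o expansions on Zoll manifolds]{Szeg\H o expansions on Zoll manifolds for functions of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a self-adjoint pseudodifferential operator of order zero on a Zoll manifold of dimension $d$, and let $P_n$ project onto the first $n$ eigenvalue clusters. For $f$ in the H\"older--Zygmund class $\Lambda^s$, $s>0$, we expand $\Tr f(P_nBP_n)-\Tr P_nf(B)P_n$ in powers of $n$, with remainder $O(n^{d-\min(s,1+s/2)+\eps})$. In particular the three-term Szeg\H o formula, proved by Gioev for entire $f$, holds for every $s>2$. It fails on the circle for $s=2$. On the circle we obtain the optimal exponent for all $s$. We also give an explicit formula for every coefficient, and an expansion of $\det P_nBP_n$ with no smallness assumption on $I-B$.
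\end{abstract}

\maketitle

\section{Introduction}

This paper is motivated by a question of D.~Gioev. He computed the third term of the Szeg\H o asymptotics on a Zoll manifold for entire test functions \cite[Theorem~1.3]{Gi}, and asked whether a bounded fourth derivative would be enough \cite[Remark~1.4]{Gi}. Our main result, Theorem~\ref{main}, shows that any smoothness beyond two derivatives is enough.

\subsection{Notations and main results}

Let $M$ be a Zoll manifold of dimension $d$, that is, a closed connected Riemannian manifold on which every orbit of the geodesic flow $\Theta^t$ has least period $2\pi$. Write $\Psi^m$ for the classical pseudodifferential operators of order $m$ on half-densities. By \cite{CdV} there are $\alpha\in\R$ and $A_{-1}\in\Psi^{-1}$ such that
$$A=\sqrt{-\Delta}-\alpha/4-A_{-1}$$
is self-adjoint with spectrum in $\mathbb N$. Let $\pi_m$ be the projection on $\ker(A-m)$ and put $P_n=\pi_1+\dots+\pi_n$. On the circle, $P_n$ projects onto the span of $e^{ikx}$, $|k|\le n$. For $B\in\Psi^0$ we study
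$$D_n(f)=\Tr f(P_nBP_n)-\Tr P_nf(B)P_n,$$
the traces being taken on the range of $P_n$.

If $M=\S^1$, $B$ is multiplication by a smooth positive function and $f=\log$, then the convergence of $D_n(f)$ is the strong Szeg\H o theorem. On Zoll manifolds, V.~Guillemin and K.~Okikiolu \cite{GO1,GO2} obtained an expansion $D_n(f)\sim\sum_{j\ge0}n^{d-1-j}c_j[f]$ for polynomials, and for $f=\log$ with $I-B$ small. They also found $c_0$, the second Szeg\H o term. A.~Laptev, D.~Robert and Yu.~Safarov \cite{LRS} proved $D_n(f)=n^{d-1}c_0[f]+o(n^{d-1})$ for self-adjoint $B$ and $f''\in L^\infty$. Gioev \cite{Gi} computed the third term $c_1$ for entire $f$. For Wiener--Hopf operators, the second term is known for functions with finitely many singular points \cite{LSS,So}. We know of no earlier treatment of the third term on Zoll manifolds for $f$ of finite smoothness.

Let $\Lambda^s=B^s_{\infty,\infty}(\R)$, $s>0$, be the H\"older--Zygmund class. It equals $C^s$ for non-integer $s$, and contains the bounded functions with $f^{(s)}\in L^\infty$ for integer $s$. The functionals $c_j$ are given by \eqref{cj} below for analytic $f$. Their continuous extension to $\Lambda^s$ is part of the next two statements. We begin with the circle.

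\begin{thm}\label{circle}
Let $M=\S^1$, $B=B^*\in\Psi^0$, $s>0$ and $f\in\Lambda^s$. For every $\eps>0$,
$$D_n(f)=\sum_{0\le j<s-1}n^{-j}c_j[f]+O(n^{1-s+\eps}).$$
\end{thm}

\begin{thm}\label{main}
Let $M$ be a Zoll manifold of dimension $d$, $B=B^*\in\Psi^0$, $s>0$ and $f\in\Lambda^s$. For every $\eps>0$,
$$D_n(f)=\sum_{0\le j<s/2}n^{d-1-j}c_j[f]+O\big(n^{d-s+\eps}+n^{d-1-s/2+\eps}\big).$$
\end{thm}

In both theorems the implied constant is at most $C(B,s,\eps)\|f\|_{\Lambda^s}$. No nondegeneracy of the symbol of $B$ is assumed.

\begin{cor}\label{three}
In the setting of Theorem~\ref{main},
\begin{align*}
D_n(f)&=n^{d-1}c_0[f]+o(n^{d-1})&&\text{if }s>1,\\
D_n(f)&=n^{d-1}c_0[f]+n^{d-2}c_1[f]+o(n^{d-2})&&\text{if }s>2.
\end{align*}
The last remainder is $O(n^{d-3+\eps})$ if $s=4$, in particular if $f^{(4)}\in L^\infty$, and it is $O(n^{d-3})$ if $s>4$. For smooth $f$ there is a complete expansion.
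\end{cor}

The first line lowers the smoothness in \cite{LRS} from $2$ to $1+\eps$, and the second answers Gioev's question. Neither threshold can be lowered in a statement that covers all Zoll manifolds.

\begin{prop}\label{sharp}
Let $M=\S^1$ and let $B$ be multiplication by $2\cos x$. For every $s>0$ there is $f\in\Lambda^s$ such that $D_n(f)$ is not the sum of a polynomial in $1/n$ and $o(n^{1-s})$.
\end{prop}

\begin{rem}
Thus Theorem~\ref{circle} is optimal up to $\eps$, and so is Theorem~\ref{main} for $s\le2$. The example is one-dimensional, and we do not prove optimality for each fixed $d\ge2$. For $d\ge2$ and $s>2$ we have not decided whether the term $n^{d-1-s/2+\eps}$ can be improved. The endpoint classes $C^1$ and $C^2$ in Corollary~\ref{three} also remain open.
\end{rem}

\subsection{Explicit asymptotic formulas for $\det P_nBP_n$}

For $G\in\Psi^m$ put
$$G^t=e^{itA}Ge^{-itA}=\sum_{k\in\mathbb Z}e^{ikt}G_k,\qquad G_+=\sum_{k\ge0}G_k,\qquad G_-=\sum_{k<0}G_k.$$
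Then $G_k\pi_l=\pi_{l+k}G_k$. By Egorov's theorem $G_k$ decreases rapidly in $\Psi^m$, so $G_\pm\in\Psi^m$. For a function $g$ on $T^*M\setminus0$ define $g_k$ and $g_\pm$ in the same way from $g\circ\Theta^t$. Given $G\in\Psi^0$, let
\begin{equation}\label{toda}
Y^{(0)}=G,\qquad Y^{(m+1)}=\frac1{m+1}\sum_{a+b=m}\big[Y^{(a)}_-,Y^{(b)}_+\big].
\end{equation}
Since the symbols are scalar, $Y^{(m)}\in\Psi^{-m}$. Integrals over $S^*M$ are taken with respect to the Liouville measure divided by $(2\pi)^d$. Let $R_l(T)=\Res(A^{l-d}T)$, where $\Res$ is the Guillemin--Wodzicki residue, and set
\begin{equation}\label{Ej}
\cE_j(G)=\sum_{\substack{a,b\ge0\\ a+b\le l\le j}}\frac{\binom{d-1-l}{j-l}}{(a+b+1)(a+b+2)}\sum_{k\ge1}\sum_{q=0}^{k-1}(-q)^{j-l}R_l\big(Y^{(a)}_{-k}Y^{(b)}_k\big).
\end{equation}

\begin{thm}\label{det}
Let $B\in\Psi^0$ be invertible, and suppose that its principal symbol has a continuous logarithm. Then there is $G\in\Psi^0$ with $B-e^G$ smoothing. For any such $G$ and every $J$,
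$$\det P_nBP_n=\det(e^{-G}B)\exp\Big(\Tr P_nG+\sum_{j<J}n^{d-1-j}\cE_j(G)+O(n^{d-1-J})\Big).$$
With $g=\sigma_0(G)$ and $\langle u,w\rangle=\int_{S^*M}\sum_{k\in\mathbb Z}|k|\,u_kw_{-k}$, one has $\cE_0(G)=\frac14\langle g,g\rangle$ and
\begin{equation}\label{E1}
\cE_1(G)=\frac{(d-1)(\alpha+2)}{16}\langle g,g\rangle+\frac12\langle g,\sub G\rangle+\frac1{6i}\big\langle g,\{g_-,g_+\}\big\rangle .
\end{equation}
\end{thm}

Here $\{u,w\}=\partial_\xi u\cdot\partial_xw-\partial_xu\cdot\partial_\xi w$. For $d\ge2$ the group $\pi_1(S^*M)$ is finite (see \cite[Chapter~7]{Be}), so the theorem applies to every invertible $B\in\Psi^0$.

\begin{cor}\label{hol}
Let $B\in\Psi^0$, not necessarily self-adjoint. Let $U$ be a smoothly bounded Jordan domain containing its spectrum, and let $f$ be holomorphic near $\overline U$. Then $D_n(f)\sim\sum_{j\ge0}n^{d-1-j}c_j[f]$, where
\begin{equation}\label{cj}
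c_j[f]=-\frac1{2\pi i}\oint_{\partial U}f'(z)\,\cE_j\big(\log(z-B)\big)\,dz .
\end{equation}
\end{cor}

The branch of the logarithm is immaterial, because $\cE_j(G)$ does not change when a constant is added to $G$.

\begin{rem}
L.~Friedlander and V.~Guillemin \cite{FG} showed, for $I-B$ small, that the constant term of $\log\det P_nBP_n$ differs from a zeta-regularized trace of $\log B$ by a local quantity. For $B=e^G$, Theorem~\ref{det} identifies this constant in every dimension. It is the constant term of $\Tr P_nG$ plus $\cE_{d-1}(G)$.
\end{rem}

\begin{rem}
Formula \eqref{E1} takes the place of the multiple series in \cite{Gi}, which we do not use. On the circle it reduces to $\frac12\langle g,\sub G\rangle$, a sum over both signs of $k$, whereas the sum printed in \cite[Theorem~1.1]{Gi} runs over $k\ge1$ only. The two-sided sum is what one gets on replacing $g$ by $g+n^{-1}\sub G$ in Szeg\H o's constant.
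\end{rem}

\subsection{Organization of the article}

In Section~\ref{s2} we deduce Theorems~\ref{circle} and~\ref{main} from two estimates for band-limited $f$. Section~\ref{s3} contains the proofs of Theorem~\ref{det} and Corollary~\ref{hol}. The two estimates are proved in Sections~\ref{s4} and~\ref{s5}, and Proposition~\ref{sharp} in Section~\ref{s6}.

Several ingredients are borrowed. The components $G_k$ come from \cite{GO2}. Triangular factorization is a classical route to Szeg\H o's theorem \cite{Wi}, and nested commutators are used for related problems in \cite{BD}. The recursion \eqref{toda} is the Toda flow, whose link with factorization goes back to \cite{Sy}. In Section~\ref{s5} we use V.~Ivrii's idea of propagating in whichever time direction leads away from the boundary \cite{Iv}, together with Combes--Thomas weights \cite{CT}.

\section{The full expansion and the remainder estimate}\label{s2}

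\subsection{Two estimates}

Let $B=B^*$. For $\lambda\ge2$ let $\cB_\lambda$ be the set of entire functions of exponential type at most $\lambda$ with $|f|\le1$ on $\R$. Constants below are independent of $n$, $\lambda$ and $f$.

\begin{prop}\label{low}
Let $0<\delta<1/2$, or $0<\delta<1$ if $d=1$, and let $J\in\mathbb N$. There is $N>J$ with the following property. For each $f\in\cB_\lambda$ there is a polynomial $q_f$ of degree less than $N$ such that
$$|n^{1-d}D_n(f)-q_f(1/n)|\le Cn^{-J}\qquad\text{for all }n\ge\lambda^{1/\delta}.$$
\end{prop}

By Corollary~\ref{hol}, the coefficients of $q_f$ of degree $j<J$ are the $c_j[f]$.

\begin{prop}\label{high}
For $f\in\cB_\lambda$, all $n$ and every $\eps>0$,
$$|D_n(f)|\le C_\eps n^{d-1+\eps}(1+\lambda^2/n).$$
\end{prop}

Since $\operatorname{rank}\pi_m\le Cm^{d-1}$, we also have the trivial bound $|D_n(f)|\le Cn^d$.

\subsection{Proof of Theorems \ref{circle} and \ref{main}}

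Let $f\in\cB_\lambda$, $\delta<1/2$ and $m=\lceil\lambda^{1/\delta}\rceil$. The two propositions give $|q_f(1/n)|\le Cm^\eps$ at $n=m,2m,\dots,Nm$. Inverting a fixed Vandermonde matrix, we find that the coefficient of degree $j$ in $q_f$ is $O(m^{j+\eps})$. Take $\delta$ close to $1/2$ and rename $\eps$. Then
\begin{equation}\label{bounds}
\begin{gathered}
|c_j[f]|\le C\lambda^{2j+\eps}\qquad(j<J),\\
\Big|n^{1-d}D_n(f)-\sum_{j<J}n^{-j}c_j[f]\Big|\le C\lambda^{2J+\eps}n^{-J}\qquad(\lambda\le n^\delta).
\end{gathered}
\end{equation}

Now let $\|f\|_{\Lambda^s}\le1$. Take a Littlewood--Paley decomposition $f=\sum f_\lambda$, $\lambda=2,4,8,\dots$, with $f_\lambda\in C\lambda^{-s}\cB_\lambda$. For $j<s/2$ the series $c_j[f]=\sum_\lambda c_j[f_\lambda]$ converges by \eqref{bounds}, and this defines the extension of $c_j$. Put $J=\lceil s/2\rceil$. The remainder in Theorem~\ref{main}, divided by $n^{d-1}$, is at most a constant times
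$$\sum_{\lambda\le n^\delta}\lambda^{2J+\eps-s}n^{-J}+\sum_{\lambda>n^\delta}\Big(\sum_{j<J}\lambda^{2j+\eps-s}n^{-j}+\lambda^{-s}n^\eps\min(1+\lambda^2/n,\,n)\Big).$$
For small $\eps$ this is $O(n^{2\eps}(n^{-\delta s}+n^{1-s}))$. Theorem~\ref{main} follows, since $\delta$ is arbitrarily close to $1/2$.

If $d=1$, take $\delta$ close to $1$ and use the trivial bound in place of Proposition~\ref{high}. The right-hand sides in \eqref{bounds} become $C\lambda^{j+1+\eps}$ and $C\lambda^{J+1+\eps}n^{-J}$. For $s>1$ the same summation, with $J=\lceil s-1\rceil$, gives the remainder $O(n^{1-\delta s+\eps})$. For $s\le1$, Theorem~\ref{circle} is contained in Theorem~\ref{main}.\qed

\section{Triangular factorization and the coefficients}\label{s3}

From now on $P=P_n$ and $Q=I-P$.

\subsection{The abstract scheme}

Fix $N$ and put $Y(\theta)=\sum_{m\le N}\theta^mY^{(m)}$ for $0\le\theta\le1$. By \eqref{toda},
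\begin{equation}\label{E}
E:=Y'-[Y_-,Y_+]=-\sum_{a,b\le N,\ a+b\ge N}\theta^{a+b}\big[Y^{(a)}_-,Y^{(b)}_+\big].
\end{equation}
Define invertible operators by $W_+'=W_+Y_+$, $W_-'=Y_-W_-$ and $W_\pm(0)=I$. Then $(W_+YW_+^{-1})'=W_+EW_+^{-1}$. Hence $W=W_+W_-$ satisfies
\begin{equation}\label{W}
(e^{-\theta G}W)'=e^{-\theta G}E_1W,\qquad E_1(\theta)=\int_0^\theta W_+EW_+^{-1}\,d\theta'.
\end{equation}
Since $PY_+Q=QY_-P=0$, we have $PW_+=PW_+P$ and $W_-P=PW_-P$. Let $S=W_+^{-1}BW_-^{-1}-I$ at $\theta=1$. Then $PBP=PW_+P\cdot P(I+S)P\cdot PW_-P$, and Liouville's formula for the two outer factors gives the exact identity
\begin{equation}\label{fact}
\det PBP=\exp\Big(\sum_{m=0}^N\frac{\Tr PY^{(m)}}{m+1}\Big)\det P(I+S)P .
\end{equation}
Finally, cyclicity of the trace gives
\begin{equation}\label{cyc}
\Tr\pi_m T'_kT_{-k}=\Tr\pi_{m-k}T_{-k}T'_k .
\end{equation}
Summing over $m\le n$ we obtain
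\begin{equation}\label{bdry}
\Tr PY^{(m+1)}=\frac1{m+1}\sum_{a+b=m}\sum_{k\ge1}\sum_{q=0}^{k-1}\Tr\pi_{n-q}Y^{(a)}_{-k}Y^{(b)}_k .
\end{equation}

\subsection{Proof of Theorem \ref{det}}

Choose $G$ with $e^{\sigma_0(G)}=\sigma_0(B)$. If $T\in\Psi^{-m}$, $m\ge1$, then $e^{G+T}-e^G\in\Psi^{-m}$ has principal symbol $e^{\sigma_0(G)}\sigma_{-m}(T)$. So $G$ can be corrected order by order until $B-e^G$ is smoothing.

Take $N>\max(d,J)$. The operators $W_\pm^{\pm1}$ and $e^{\pm\theta G}$ are bounded on every Sobolev space, and $E\in\Psi^{-N-1}$. By \eqref{W}, $S$ gains $N+1$ derivatives. Therefore $\|S-PSP\|_1=O(n^{d-N-1})$ in trace norm, and
$$\det P(I+S)P=\det(I+S)+O(n^{d-N-1}).$$
The products inside the commutators in \eqref{E} are trace class, so $\Tr E=\Tr E_1=0$. By \eqref{W}, $\det(e^{-G}W(1))=1$. Thus $\det(I+S)=\det(W(1)^{-1}B)=\det(e^{-G}B)\ne0$.

We use Colin de Verdi\`ere's expansion \cite{CdV}, \cite[Appendix]{GO2}: for $T\in\Psi^0$,
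\begin{equation}\label{cdv}
\Tr\pi_mT=\sum_{l<J}m^{d-1-l}R_l(T)+O(m^{d-1-J}).
\end{equation}
By the uniform boundedness principle, the constant is bounded by a seminorm of $T$. In \eqref{bdry} the terms with $k>n/2$ contribute $O(n^{-\infty})$. In the others we insert \eqref{cdv} and expand $(n-q)^{d-1-l}$ binomially. Since $R_l$ vanishes on $\Psi^{-l-1}$, \eqref{fact} becomes the asserted expansion, with the coefficients \eqref{Ej}.

It remains to evaluate $\cE_0$ and $\cE_1$. One has \cite[\S2.1]{Gi}
$$R_0(T)=\int_{S^*M}\sigma_0(T),\qquad R_1(T)=\int_{S^*M}\Big(\frac{(d-1)\alpha}4\sigma_0(T)+\sub T\Big).$$
The first formula gives $\cE_0$. Put $u=\sub G$. As $\sub A$ is constant, $\sub G_k=u_k$. Comparing second coefficients in \eqref{cyc}, we get $R_1([G_{-k},G_k])=k(d-1)\int g_kg_{-k}$. The Poisson bracket cancels in $\sub(G_{-k}G_k+G_kG_{-k})$. Hence
$$R_1(G_{-k}G_k)=(d-1)\Big(\frac\alpha4+\frac k2\Big)\int g_kg_{-k}+\int(g_ku_{-k}+g_{-k}u_k).$$
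Because $\sum_{q<k}(k/2-q)=k/2$, the terms of \eqref{Ej} with $j=1$ and $a=b=0$ add up to the first two terms of \eqref{E1}. Those with $a+b=1$ give $\frac16\langle g,\sigma_{-1}(Y^{(1)})\rangle$, and $\sigma_{-1}(Y^{(1)})=\frac1i\{g_-,g_+\}$.\qed

\subsection{Proof of Corollary \ref{hol}}

Fix $z_0\in U$. For $z\notin U$ let $G(z)=\log\frac{z-B}{z-z_0}$, using the branch on $U$ that vanishes at $z_0$. These operators form a bounded family in $\Psi^0$, so Theorem~\ref{det} holds for $e^{G(z)}$ uniformly in $z$. In particular the spectrum of $PBP$ lies in $U$ for large $n$. Then
\begin{equation}\label{cauchy}
D_n(f)=-\frac1{2\pi i}\oint f'(z)F_n(z)\,dz,\qquad F_n(z)=\Tr\log\frac{z-PBP}{z-z_0}-\Tr PG(z).
\end{equation}
By Theorem~\ref{det} and continuity in $z$, the function $F_n$ has the expansion $\sum n^{d-1-j}\cE_j(G(z))$ on $\partial U$, up to a constant in $2\pi i\mathbb Z$. That constant does not affect the integral.\qed

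\section{Contribution of the low frequencies of $f$}\label{s4}

\subsection{Localization}

Put $h=1/n$ and $L=n^\eta$, with $\eta>0$ small. Fix $\chi\in C_0^\infty(1/4,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,2]$. Let
$$B^\flat=\sum_{|k|\le L}B_k,\qquad H=\chi(hA)B^\flat\chi(hA).$$
For large $n$ the spectra of these operators lie in $\mathcal I=[-\|B\|-1,\|B\|+1]$. Let $\Gamma$ be the boundary of the rectangle $|\re z|\le\|B\|+2$, $|\im z|\le1/\lambda$. For $f\in\cB_\lambda$ we have $|f|\le e$ and $|f'|\le e\lambda$ on $\Gamma$.

\begin{lem}\label{loc}
If $f\in\cB_\lambda$ and $\lambda\le n^{1-3\eta}$, then replacing $B$ by $H$ changes $D_n(f)$ by $O(h^\infty)$.
\end{lem}

\begin{proof}
Since $\|B-B^\flat\|=O(h^\infty)$, Cauchy's formula on $\Gamma$ lets us replace $B$ by $B^\flat$. By Bernstein's approximation theorem, $f$ is within $Ce^{C\lambda-m}=O(h^\infty)$ on $\mathcal I$ of a polynomial of degree $m=\lfloor n^{1-2\eta}\rfloor$. For that polynomial, $D_n$ is a sum over closed paths that cross the level $n$ and have at most $m$ steps of size at most $L$. It therefore involves only blocks $\pi_lB^\flat\pi_{l'}$ with $|l-n|,|l'-n|\le mL\le n/2$. These are also blocks of $H$.
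\end{proof}

Write $\cR=(z-H)^{-1}$, and $\cR_P=(z-PHP)^{-1}$ on the range of $P$. We shall use
\begin{equation}\label{res}
\cR_P-P\cR P=-\cR_PPHQ\cR P=-P\cR QHP\cR_P .
\end{equation}

\subsection{Semiclassical calculus}

Fix $\delta<1/2$ and let $1\le\mu\le n^\delta$. An operator is \emph{negligible} if it is $O(h^\infty)$ between any two Sobolev spaces. Fix a semiclassical quantization $\Op$ on $M$. Let $\Psi_\mu$ consist of the operators that equal $\Op(a)$ up to a negligible one, where $a$ is supported in $\{1/5\le|\xi|\le5\}$ and $|\partial^\nu a|\le C_\nu\mu^{|\nu|}$. These operators are uniformly bounded. We need three standard facts about this calculus, usually denoted $S_\delta$; see \cite[Chapters~4, 11, 14]{Zw} and \cite[Chapters~7, 8, 10]{DS}.

\begin{itemize}
\item[(S1)] The operators $\Op(a)\Op(a')$ and $\Op(a)^t$ belong to $\Psi_\mu$. Their symbols have expansions in $h$, with leading terms $aa'$ and $a\circ\Theta^t$. The coefficient of $h^j$ is a differential expression of total order at most $2j$ in $a,a'$, respectively in $a\circ\Theta^t$. The remainder after $N$ terms lies in $(h\mu^2)^N\Psi_\mu$. Each derivative in $t$ costs a factor $\mu$. Also $\|[T,T']\|=O(h\mu)$ for $T\in\Psi_1$ and $T'\in\Psi_\mu$.

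\item[(S2)] Uniformly in $m$, the quantity $h^{d-1}\Tr\pi_m\Op(a)$ has an expansion in $h$ with remainders $O((h\mu^2)^N)$. The coefficient of $h^j$ is the integral over $\{|\xi|=hm\}$ of a fixed differential expression of order at most $2j$ in $a$. This is the stationary phase argument behind \eqref{cdv}, applied to $\pi_m=\frac1{2\pi}\int_{-\pi}^\pi e^{it(A-m)}dt$. Only $t=0$ contributes, since the periods are exactly $2\pi$.

\item[(S3)] Let $T=\chi(hA)T'\chi(hA)$, with $T'$ self-adjoint and in a bounded subset of $\Psi^0$. Let $p$ be its semiclassical principal symbol. When $z$ is at distance at least $h^\delta$ from an interval containing the spectrum of $T$ and the range of $p$, the resolvent $(z-T)^{-1}$ has the symbol expansion
$$(z-p)^{-1}+\sum_{j\ge1}h^j\sum_{l=2}^{2j+1}a_{jl}(z-p)^{-l},$$
with $a_{jl}$ independent of $z$. If $\vartheta\in C^\infty(\R)$ has bounded derivatives and vanishes near $0$, then $\vartheta(\mu T)\in\Psi_\mu$, with symbol supported in $\operatorname{supp}\vartheta(\mu p)$.
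\end{itemize}

\subsection{Proof of Proposition \ref{low} for $\delta<1/2$}

Let $\lambda\le n^\delta$ and $z\in\Gamma$. Say that a family $T=T(h,z)$ has \emph{weight} $m$ if there are symbols $a_j(z)$, $j\ge m$, \emph{independent of $h$}, such that for all $\eps>0$ and $N\ge m$
$$|\partial^\nu a_j|\le C\lambda^{2j+|\nu|+\eps},\qquad T-\sum_{m\le j<N}h^j\Op(a_j)\in\lambda^\eps(h\lambda^2)^N\Psi_\lambda .$$
By (S1), weights add under products, and a commutator gains one more unit of weight. If $T$ has weight $m$, then so do $\lambda^{-l}\partial_t^lT^t$ and hence $(1+|k|/\lambda)^lT_k$, uniformly in $t$ and $k$. So do $T_\pm$, because
$$\sum_k\operatorname{sgn}(k)T_k=\frac1{2\pi i}\int_0^\pi\cot(t/2)\,(T^t-T^{-t})\,dt$$
and $\int_0^\pi\min(\lambda,1/t)\,dt=O(\log\lambda)$.

Take $G=\log(I-H/z)$, with the principal branch. Integrate $\partial_zG=\cR-z^{-1}$ along the ray from $z$ that points directly away from $\mathcal I$. By (S3), $G$ has weight $0$. The symbols are independent of $h$ because $H$ differs negligibly from $\chi(hA)B\chi(hA)$. Consequently the operators $Y^{(m)}$ in \eqref{toda} have weight $m$, and $\|E\|\le C\lambda(h\lambda^2)^{N+1}$.

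Next we bound $W_\pm$. Write $G=G'+iG''$ with $G',G''$ self-adjoint. Then $\|G'\|\le C\log n$ and $\|G''\|\le\pi$. The real parts of $G'_\pm$ are $(G'\pm G'_0)/2$. Since $G''_k=0$ for $|k|>4n$, the $L^1$ bound for the Dirichlet kernel gives $\|G''_\pm\|\le C\log n$. The operators $Y^{(m)}_\pm$, $m\ge1$, are bounded. Thus $\|\re Y_\pm\|\le C_1\log n+C_N$, with $C_1$ independent of $N$. It follows that $W_\pm^{\pm1}$ and $e^{\pm\theta G}$ have norms $O(n^{C_1})$.

Apply \eqref{W} and \eqref{fact} to $e^G=I-H/z$ in place of $B$. We get
$$\det P(I+S)P=1+O(n^{C_2-N(1-2\delta)}),$$
with $C_2$ independent of $N$. Let $F_n$ be as in \eqref{cauchy}, with $H$ for $B$ and $z_0=0$. For large $N$ we conclude that, up to a constant on $\Gamma$,
$$F_n(z)=\sum_{m=1}^N\frac{\Tr PY^{(m)}}{m+1}+O(n^{C_2-N(1-2\delta)}).$$

In \eqref{bdry} the summands decrease rapidly in $k/\lambda$, so those with $k>n^{1/2}$ contribute $O(h^\infty)$. To the others apply (S2) with $hm=1-qh$, and expand in powers of $qh$ by Taylor's formula. Each order of this expansion costs $qh\lambda\le(k/\lambda)h\lambda^2$. Summing over $q$ and $k$, we see that $h^{d-1}\Tr PY^{(m)}$ is a polynomial in $h$ of degree less than $N$, up to an error $O(\lambda^3(h\lambda^2)^N)$. Its coefficients do not depend on $n$. Now take $N$ large, integrate over $\Gamma$ as in \eqref{cauchy}, and use Lemma~\ref{loc}.\qed

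\subsection{Proof of Proposition \ref{low} for $d=1$, $\delta<1$}

Take $3\eta\le1-\delta$. The blocks of $H$ that connect positive and negative frequencies are negligible. Hence $D_n(f)$ splits into two terms, which are treated alike. In the first, label $e^{ikx}$ by $r=n-k\in\mathbb Z$ and extend $H$ by zero to $k\le0$, so that $P=1_{r\ge0}$.

As $k\to+\infty$, the matrix entries of $B$ have an expansion $\sum_j\beta_j(k'-k)k^{-j}$, with $\beta_j$ rapidly decreasing. Since $k^{-j}=h^j(1-hr)^{-j}$, for each $N\ge1$ we have
$$H=\sum_{j<N}h^jT_j+h^NT_N'.$$
Here the $T_j$ are independent of $n$, and $T_0$ is a self-adjoint Laurent matrix with spectrum in $\mathcal I$. The entries of $T_j$, $j\ge1$, are $O(\langle r\rangle^{j-1}\langle r-r'\rangle^{-\infty})$. Those of $T'_N$ are $O(\langle r\rangle^N\langle r-r'\rangle^{-\infty})$, uniformly in $n$.

Let $w=\langle r\rangle+K\lambda$, with $K$ large. For $|l|\le N$ we have $\|w^lT_0w^{-l}-T_0\|\le1/(2\lambda)$. So $\cR_0=(z-T_0)^{-1}$ has norm at most $2\lambda$ on $w^l\ell^2$ for $z\in\Gamma$. Let $\cR_j$ be the coefficient of $h^j$ in the formal Neumann series for $\cR$. A factor $T_m\cR_0$ costs $\lambda w^{m-1}\le w^m$, and therefore $\|w^l\cR_jw^{-l-j}\|\le C\lambda$ whenever $|l|,|l+j|\le N$. Multiplying the partial sum by $z-H$ and using $\|\cR\|\le\lambda$, we get
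$$\Big\|\Big(\cR-\sum_{j<N}h^j\cR_j\Big)w^{-N}\Big\|\le C\lambda^2h^N.$$
The same bound holds with $w^{-N}$ on the left, and for $\cR_P$. Moreover $\|w^aPTQw^b\|_1\le C\lambda^{a+b}$ for $T=H$, $T_j$ or $T'_j$ and $a,b\ge0$.

Expanding the three factors of $\Tr\cR_PPHQ\cR P$ in turn, we obtain a polynomial in $h$ with remainder $O(\lambda^3(h\lambda)^N)$. By \eqref{res}, Cauchy's formula and Lemma~\ref{loc}, this proves the proposition.\qed

\section{Contribution of the high frequencies of $f$}\label{s5}

\subsection{Beginning of the proof of Proposition \ref{high}}

The classes $\cB_\lambda$ increase with $\lambda$, and for $\lambda>n^{1-3\eta}$ the trivial bound suffices. So we may assume $n^{1/2}\le\lambda\le n^{1-3\eta}$. By Lemma~\ref{loc} we must estimate $\Tr X$, where
\begin{equation}\label{X}
X=f(PHP)P-Pf(H)P=\frac1{2\pi i}\oint_\Gamma f(z)(\cR_P-P\cR P)\,dz,\qquad\|X\|\le2 .
\end{equation}
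Put $r=n-A$ and $\rho_0=L^4h\lambda^2\ge L^4$. Choose $\phi\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}x)=1$ for $x>0$. The layer $0\le r\le2\rho_0$ contributes $O(\rho_0n^{d-1})$ to $\Tr X$. Since $\eta$ is arbitrary, it is enough to prove
\begin{equation}\label{goal}
|\Tr\phi(r/\rho)X|\le CL^4n^{d-1}\qquad\text{for }\rho_0\le\rho\le2n .
\end{equation}

Fix such a $\rho$, and set
$$v=Lh\lambda,\qquad\beta=L/\rho,\qquad\tau=L^3/\rho .$$
Then
\begin{equation}\label{par}
\beta L\le L^{-2},\qquad\beta v\le L^{-2}/\lambda,\qquad\beta/\tau=L^{-2},\qquad\tau\le1/L .
\end{equation}
We work in $\Psi_\mu$ with $\mu=1/v\le n^{1/2-\eta}$. Write $T^{[\beta]}=\sum_ke^{\beta k}T_k$, so that $Te^{\beta r}=e^{\beta r}T^{[\beta]}$. The self-adjoint operator
$$V=\frac1\beta\im H^{[\beta]}=\sum_{|k|\le L}\frac{\sinh\beta k}{i\beta}H_k$$
is of the type considered in (S3), uniformly in $\rho$ and $n$. Its principal symbol $p$ is real and bounded in $C^\infty$. It plays the role of the velocity across the level $A=n$.

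\subsection{A partition of unity}

Fix a $\Theta^t$-invariant Riemannian metric on $T^*M\setminus0$. For a set $\Sigma$ put
$$\Sigma^{(j)}=\{\Theta^t\zeta:\ \dist(\zeta,\Sigma)\le jv,\ |t|\le j\tau\}.$$
Let $\Sigma_\pm=\{\pm p\ge Kv\}$, where $K$ is so large that $\pm p\ge v$ within distance $10v$ of $\Sigma_\pm$.

We say that $U\in\Psi_\mu$ is \emph{supported in} $\Sigma$ if it has a symbol supported there. We say that $U=1$ \emph{on} $\Sigma$ if $(I-U)U'$ and $U'(I-U)$ are negligible for every $U'$ supported in $\Sigma$. For each $c>0$, mollification gives an operator that equals $1$ on $\Sigma$ and is supported in the $cv$-neighborhood of $\Sigma$.

\begin{lem}\label{part}
One can write $\phi(r/\rho)=Z^++Z^-+Z^0$, with $\|Z^0\|_1\le CL^4n^{d-1}$ and $\|Z^\pm\|\le C$, so that both $Z=Z^\pm$ and $Z=(Z^\pm)^*$ satisfy
\begin{equation}\label{Z}
1_{r\le\rho/4}Z=O(h^\infty),\qquad UZ=O(h^\infty)\ \text{ for all $U$ supported in }\Sigma_\pm^{(5)}.
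\end{equation}
\end{lem}

\begin{proof}
Take an operator equal to $1$ on $\Sigma_\pm^{(7)}$ and supported in $\Sigma_\pm^{(8)}$. Average its conjugates by $e^{itA}$ against $\tau^{-1}\psi(t/\tau)\,dt$, where $\psi\in C_0^\infty(-1,1)$ has integral one. The result $\Phi^\pm\in\Psi_\mu$ equals $1$ on $\Sigma_\pm^{(6)}$ and is supported in $\Sigma_\pm^{(9)}$. Put
$$Z^+=(I-\Phi^+)\phi(r/\rho),\quad Z^-=\Phi^+(I-\Phi^-)\phi(r/\rho),\quad Z^0=\Phi^+\Phi^-\phi(r/\rho).$$
We have $\|\Phi_k^\pm\|\le C|\hat\psi(\tau k)|$ and $\tau\rho=L^3$. So the components with $|k|\ge\rho/16$ sum to $O(h^\infty)$. Hence, up to $O(h^\infty)$, the three operators and their adjoints are unchanged by multiplication by $\Pi=1_{\rho/4<r<4\rho}$. This gives the first part of \eqref{Z}.

The second part is clear for $Z^\pm$. For the adjoints, write $\phi(r/\rho)$ as a Fourier integral of the operators $e^{itr}$. The range $|t|>\tau$ contributes $O(h^\infty)$. For $|t|\le\tau$ we have $Ue^{itr}=e^{itr}U^t$, and $U^t$ is supported in $\Sigma_\pm^{(6)}$, where $\Phi^\pm=1$.

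To estimate $Z^0$, consider $\mathcal N=\Sigma_+^{(10)}\cap\Sigma_-^{(10)}$. Call an arc of an orbit a \emph{crossing} if $p$ takes both a value $\ge v$ and a value $\le-v$ on it. Each point of $\mathcal N$ is the center of a crossing of length $20\tau$.

Fix an integer $l\ge1/\eta$. If an arc of length $x$ contains $l$ zeros of $p$, then $|p|\le C_lx^l$ on it, by Rolle's theorem. So for small $c$ an arc of length $cv^{1/l}$ contains fewer than $l$ disjoint crossings. A whole orbit then contains at most $Cv^{-1/l}\le CL$ disjoint crossings. By the Vitali covering lemma, $\mathcal N$ meets each orbit in a set of length at most $CL\tau$. Thus $\mathcal N$ has Liouville measure $O(L\tau)$ on each level set of $|\xi|$.

By (S1) and (S2), every $U$ supported in $\mathcal N$ satisfies
$$\|U\Pi\|_2^2+\|\Pi U\|_2^2\le C\rho\,n^{d-1}L\tau=CL^4n^{d-1}$$
in Hilbert--Schmidt norm. Choose such a $U$ equal to $1$ on $\Sigma_+^{(9)}\cap\Sigma_-^{(9)}$. Then $Z^0=\Pi U\cdot\Phi^+\Phi^-\Pi\cdot\phi(r/\rho)$ up to $O(h^\infty)$ in trace norm, and the bound follows.
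\end{proof}

\subsection{A one-sided resolvent estimate}

\begin{lem}\label{escape}
Let $Z$ be bounded and satisfy \eqref{Z} with the sign $\pm$. Then $Q\cR(z)Z=O(h^\infty)$ on the side $\im z=\pm1/\lambda$ of $\Gamma$ and on both vertical sides.
\end{lem}

\begin{proof}
Suppose that $z-T$ and $z-T^{[\beta]}$ are invertible. Then $(z-T)^{-1}e^{\beta r}=e^{\beta r}(z-T^{[\beta]})^{-1}$. As $Q=1_{r<0}$, it follows that
\begin{equation}\label{CT}
\|Q(z-T)^{-1}1_{r>\rho/4}\|\le e^{-L/4}\|(z-T^{[\beta]})^{-1}\|.
\end{equation}
On the vertical sides we take $T=H$ and use $\|H^{[\beta]}-H\|\le C\beta$.

Now let $\im z=-1/\lambda$ and $\Sigma=\Sigma_-$. The other case is the same, with the signs of $V$ and of the absorbing term below reversed. Choose $U=1$ on $\Sigma^{(2)}$, supported in $\Sigma^{(3)}$, and put
$$\Omega=\int_\R\kappa(t)(U^*U)^t\,dt,\qquad\kappa(t)=\Big(\frac L{\pi\tau^2}\Big)^{1/2}e^{-Lt^2/\tau^2}.$$
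The range $|t|>\tau$ is negligible. So $\Omega\ge0$ equals $1$ on $\Sigma^{(1)}$ and is supported in $\Sigma^{(4)}$. Shifting the contour gives $\Omega^{[\beta]}=\int\kappa(t+i\beta)(U^*U)^t\,dt$. By \eqref{par}, $\re\kappa(t+i\beta)\ge\kappa(t)/2$ for $|t|\le\tau$, and $|\kappa(t+i\beta)|\le2\kappa(t)$ for all $t$. Hence
$$\re\Omega^{[\beta]}\ge\Omega/2-O(h^\infty).$$

Let $\Pi_V=1_{V\le-2Kv}$. Then $\Pi_V=\vartheta(V/v)\Pi_V$, where $\vartheta=1$ on $(-\infty,-2K]$ and $\vartheta=0$ on $[-K,\infty)$. By (S3), $\vartheta(V/v)$ is supported in $\Sigma$, so $\Omega\Pi_V=\Pi_V+O(h^\infty)$. Together with $\Omega\ge0$ this gives $\Omega\ge\Pi_V-O(h^\infty)$. With a constant $c\ge\|V\|$ we obtain
$$V+c\,\Omega\ge-2Kv-O(h^\infty).$$

Take $T=H+2ic\beta\Omega$. Then $\im(T-z)\ge1/\lambda$. By \eqref{par} we also have
$$\im(T^{[\beta]}-z)=\frac1\lambda+\beta V+2c\beta\re\Omega^{[\beta]}\ge\frac1\lambda-2K\beta v-O(h^\infty)\ge\frac1{2\lambda}.$$
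So \eqref{CT} and \eqref{Z} give $Q(z-T)^{-1}Z=O(h^\infty)$. By the resolvent identity, it remains to show that $\Omega\cR Z=O(h^\infty)$.

For any fixed $N$ choose $U_1,\dots,U_{N+1}$, supported in $\Sigma^{(5)}$, such that $U_1=1$ on $\Sigma^{(4)}$ and $U_{j+1}=1$ on the support of $U_j$. We have $U_j\cR=\cR U_j+\cR[U_j,H]\cR$. Moreover $[U_j,H]=[U_j,H]U_{j+1}+O(h^\infty)$, and $\|[U_j,H]\|\le Ch/v=C/(L\lambda)$. Using \eqref{Z}, we get
$$\|U_j\cR Z\|\le CL^{-1}\|U_{j+1}\cR Z\|+O(h^\infty).$$
Therefore $\|\Omega\cR Z\|\le C_N\lambda L^{-N}$ for every $N$.
\end{proof}

\subsection{End of the proof of Proposition \ref{high}}

Let $Z=Z^\pm$ and $z\in\Gamma$. Apply Lemma~\ref{escape} either to $Z$ at $z$ or to $Z^*$ at $\bar z$. It shows that one of $Q\cR(z)Z$ and $Z\cR(z)Q$ is $O(h^\infty)$. By \eqref{Z}, both $PZ$ and $ZP$ equal $Z$ up to $O(h^\infty)$. One of the two expressions in \eqref{res} then gives
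$$\Tr Z(\cR_P-P\cR P)=O(h^\infty).$$
By \eqref{X}, $\Tr Z^\pm X=O(h^\infty)$. Finally $|\Tr Z^0X|\le2\|Z^0\|_1\le CL^4n^{d-1}$. This proves \eqref{goal}, and with it Proposition~\ref{high}.\qed

\section{Proof of Proposition \ref{sharp}}\label{s6}

Put $N=2n+2$. The eigenvalues of $P_nBP_n$ are $2\cos(\pi j/N)$, $1\le j<N$. Let $g(\theta)=f(2\cos\theta)$, and suppose that $g$ vanishes near $0$ and $\pi$ and has an absolutely convergent Fourier series. Then $\Tr f(P_nBP_n)=N\sum_l\hat g(2Nl)$ and $\Tr P_nf(B)P_n=(N-1)\hat g(0)$. Hence
$$D_n(f)=\hat g(0)+N\sum_{l\ne0}\hat g(2Nl).$$
Let $\psi\ge0$ be a nonzero smooth even periodic function that vanishes near $0$ and $\pi$. Take
$$g(\theta)=\psi(\theta)\sum_{q\ge1}4^{-qs}\cos4^q\theta .$$
This lacunary series belongs to $\Lambda^s$. So does $f$, extended by zero, since $\arccos$ is smooth on $(-1,1)$.

Let $N$ be a power of $2$. For $l\ne0$, each number $2Nl\pm4^q$ is either zero or at least $N$ in absolute value. Since $\hat\psi$ decreases rapidly,
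$$D_n(f)=\hat g(0)+N\hat\psi(0)\sum_{4^q\ge2N}4^{-qs}+O(N^{-\infty}).$$
Thus $N^{s-1}(D_n(f)-\hat g(0))$ tends to a number $c>0$ along $2N=4^m$, and to $2^{-s}c$ along $2N=2\cdot4^m$. This is impossible if $D_n(f)$ is a polynomial in $1/n$ plus $o(n^{1-s})$.\qed

\end{document}
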